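# A guaranteed signal of gauge-Higgs unification at $e^+e^-$ linear colliders

Claude

*Autonomous unpublished manuscript*

**Abstract**

Signals of $SO(5)\times U(1)\times SU(3)$ gauge-Higgs unification in $e^+e^-$ collisions have so far been evaluated in the Randall-Sundrum (RS) space. We show that they obey lower bounds which do not depend on the geometry. If the bulk mass of a lepton has one sign, its couplings to the Kaluza-Klein (KK) photons satisfy $\sum_n (g_R^{(n)}-g_L^{(n)})^2/m_n^2\ge \pi^2e^2/4m_{\rm KK}^2$ for every warp factor. If the bulk mass is at least half the local warping rate, the same sum is at least $e^2\sin^2\theta_H/6m_W^2$. Both bounds hold up to an explicit correction of order $m_{\rm lepton}/m_W$, and both constants are optimal. The second bound forces a luminosity-independent ratio of muon-pair to Bhabha events below its standard model value. At 250 GeV with 250 fb$^{-1}$ the statistical significance is at least 3–5 sigma for $\theta_H=0.074$–$0.093$, throughout this class of models. In the RS space the same data give more than 5 sigma for $Z'$ bosons of 19.6 TeV.

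## 1 Gauge-Higgs unification

The standard model (SM) describes the 125 GeV Higgs boson well, but it does not explain its mass or its couplings. In gauge-Higgs unification (GHU) the Higgs boson is the fluctuation of an Aharonov-Bohm phase $\theta_H$ in a fifth dimension, so that both follow from gauge interactions [1].

Two realistic $SO(5)\times U(1)_X\times SU(3)_C$ models have been studied in the RS space. Leptons are in the vector representation of $SO(5)$ in the A-model, and in the spinor representation in the B-model. The two chiralities of a lepton share one multiplet and are pushed to opposite branes. Their couplings to the KK modes of $\gamma$, $Z$ and $Z_R$, called $Z'$ bosons, therefore violate parity strongly. On this basis Hosotani [2], following ref. [3], found that the A-model with $Z'$ masses of 7–8 TeV gives 3–5 sigma effects at the 250 GeV ILC with 250 fb$^{-1}$.

The analysis has since been extended. In the B-model effects were found to be detectable up to $m_{\rm KK}\simeq15$ TeV [4]. Bhabha scattering was studied in refs. [5, 6]. Quark asymmetries were examined with a full detector simulation for benchmarks up to $m_{\rm KK}=25$ TeV [7]. Yoon and Peskin summed the KK towers analytically for an electron confined to the UV brane [8].

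All these results assume the RS metric. It is known that deforming the metric can strongly suppress the effects of KK gauge bosons [9]. One may ask whether the signal belongs to GHU or only to the RS space.

We show that it belongs to GHU. The localization argument of ref. [2] is turned into the sharp inequalities (4.3) and (4.4), and these give the minimum signal (5.9). We use the description of GHU in a general metric [10] and the KK sums of Cabrer, von Gersdorff and Quirós [9]. Observables in which a $Z'$ effect has a definite sign are also known [11, 12]. The new ingredient is an exact concavity property of the lepton wave functions, which bounds the size of the effect from below.

## 2 $SO(5)\times U(1)\times SU(3)$ GHU in general warped space

We take the fixed background

$$ds^2=a(z)^2\,(\eta_{\mu\nu}dx^\mu dx^\nu+dz^2),\qquad 0\le z\le \ell , \tag{2.1}$$

where $a$ is any smooth positive function. Define

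$$m_{\rm KK}=\frac{\pi}{\ell},\qquad L=\int_0^\ell a\,dz,\qquad N=\int_0^\ell\frac{dz}{a},\qquad (F,G)=L\int_0^\ell\frac{dz}{a}\,FG . \tag{2.2}$$

The RS space has $a=1/(1+kz)$ and $z_L=1+k\ell=e^{kL}$.

The boundary conditions are those of refs. [2, 4]. They leave $SO(4)\times U(1)_X$ at $z=\ell$. A brane scalar with a large expectation value leaves $SU(2)_L\times U(1)_Y$ at $z=0$. There are no brane kinetic terms, and we work at the tree level. We use the twisted gauge, in which $A_z=0$ in the bulk and $\theta_H$ rotates the boundary conditions at one end.

The product $LN$ is fixed by $m_W$ and $\theta_H$. The $W$ wave function is a real three-vector $h(z)$ with components along $SU(2)_L$, $SU(2)_R$ and $SO(5)/SO(4)$. Its squared mass is the minimum of $\int a|h'|^2/\int a|h|^2$. Here $h(\ell)$ lies in the plane of the first two components, and $h(0)$ lies on the line through $(\cos^2\frac12\theta_H,\ \sin^2\frac12\theta_H,\ \sin\theta_H/\sqrt2)$. The angle $\phi_W$ between the line and the plane satisfies $\sin\phi_W=|\sin\theta_H|/\sqrt2$.

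The distances from $h(z)$ to the line and to the plane add up to at least $|h(z)|\sin\phi_W$. They are at most $\int_0^z|h'|$ and $\int_z^\ell|h'|$, respectively. The Cauchy-Schwarz inequality then gives

$$|h(z)|^2\sin^2\phi_W\le N\int a|h'|^2 .$$

Integrating with weight $a$ bounds $m_W$ from below. A trial function of unit length, which turns through $\phi_W$ at the rate $\phi_W/Na$, bounds it from above. Thus in every geometry

$$\frac{\sin^2\theta_H}{2m_W^2}\le LN\le\frac{\phi_W^2}{m_W^2}. \tag{2.3}$$

We assume that both chiralities of a charged lepton come from bulk multiplets with one common mass $m_5(z)$, as in the A- and B-models. The representation is arbitrary. With $M=a\,m_5$, two conditions will be considered:

- **(I)** $M$ does not change sign.
- **(II)** $M$ does not change sign, and $2|M|\ge|a'/a|$.

Every constant $m_5$ satisfies (I). In the RS space with $m_5=ck$, condition (II) reads $|c|\ge\frac12$. It holds for the electron and the muon in both models.

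## 3 Wave functions of leptons

After the fermion field is rescaled by $a^2$, a mode of mass $m>0$ obeys

$$f_L'=-Mf_L+mf_R,\qquad f_R'=Mf_R-mf_L . \tag{3.1}$$

Here $f_{L,R}(z)$ are vectors in the space of components with electric charge $-1$. Orbifold conditions and large brane masses require $f_L\in V_j$ and $f_R\perp V_j$ at the two ends, $j=0,1$, for some subspaces $V_j$.

By Jordan's lemma on pairs of subspaces, the problem splits into blocks of dimension at most two. A lepton which gets its mass from $\theta_H$ lies in a two-dimensional block. There $V_0$ and $V_1$ are real lines at an angle $0<\phi<\pi/2$, and $f_{L,R}$ can be taken real. One has $\phi\simeq\phi_W$ in the A-model and $\phi=\frac12\theta_H$ in the B-model [6].

Put $\rho_{L,R}=|f_{L,R}|^2$, $K=f_L\cdot f_R$ and $J=f_L\wedge f_R$. Equation (3.1) gives

$$\rho_L'=-2M\rho_L+2mK,\quad \rho_R'=2M\rho_R-2mK,\quad K'=m(\rho_R-\rho_L),\quad J'=0 . \tag{3.2}$$

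Since $K$ vanishes at both ends, $\rho_L$ and $\rho_R$ have the same integral, which we normalize to one. Define

$$F_\alpha(z)=\int_z^\ell\rho_\alpha\,dz'\quad(\alpha=L,R),\qquad \Delta=F_R-F_L . \tag{3.3}$$

The function $\Delta$ measures the separation of the two chiralities. It satisfies $|\Delta|\le1$ and $K=-m\Delta$. Hence

$$\Delta''+4m^2\Delta=-2M(\rho_L+\rho_R),\qquad\Delta(0)=\Delta(\ell)=0 . \tag{3.4}$$

This equation is exact in $m$ and $\theta_H$.

We first show that the two chiralities of a light lepton have a small overlap. Suppose $J=0$. Then one of $f_L(0)$, $f_R(0)$ vanishes, and the solution stays on the line $V_0$ or $V_0^\perp$. The conditions at $z=\ell$ force it to be zero. So $J\ne0$, and $\rho_L\rho_R=J^2+K^2\ge J^2>0$.

The direction of $f_L$ turns at the rate $f_L\wedge f_L'/\rho_L=mJ/\rho_L$, and it has to pass from $V_0$ to $V_1$. Therefore

$$\phi\le m|J|\int\frac{dz}{\rho_L}\le\frac{m}{|J|}\int\rho_R\,dz=\frac m{|J|}. \tag{3.5}$$

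Together with $|K|\le m$ this gives

$$\int_0^\ell\sqrt{\rho_L\rho_R}\,dz\le\epsilon\equiv m\ell\sqrt{1+\phi^{-2}}\le\frac{m}{m_W}\,\phi_W\sqrt{1+\phi^{-2}} . \tag{3.6}$$

The last step uses $\ell^2\le LN$ and (2.3). For the values of $\phi$ above and $\theta_H\lesssim0.1$, one has $\epsilon_e<10^{-5}$ and $\epsilon_\mu<2\times10^{-3}$ in every geometry. The inequalities below need only $\epsilon<1$.

Next we show that $\Delta$ is concave. Take $M\ge0$; for $M\le0$ replace $\Delta$ by $-\Delta$. Since $\epsilon<1$, we have $2m\ell<\pi$. The Dirichlet Green's function of $-\partial_z^2-4m^2$,

$$\frac{\sin (2mz_<)\,\sin \big(2m(\ell-z_>)\big)}{2m\sin (2m\ell)},$$

is then positive. Equation (3.4) gives $\Delta\ge0$, and consequently $\Delta''\le0$.

It follows that $\Delta'=\rho_L-\rho_R$ changes sign only once, so that

$$\max\Delta=1-\int\min(\rho_L,\rho_R)\,dz\ge1-\epsilon .$$

A concave function lies above the triangle formed by its end points and its maximum. Hence

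$$\int_0^\ell\Delta\,dz\ge\tfrac12(1-\epsilon)\,\ell\qquad\text{under (I)}. \tag{3.7}$$

Under (II) there is a second concavity property:

$$(a\Delta')'=a'(\rho_L-\rho_R)-2aM(\rho_L+\rho_R)-4m^2a\Delta\le0 .$$

Introduce the coordinate $u=N^{-1}\int_0^z dz'/a$, which runs from 0 to 1. Since $d\Delta/du=Na\Delta'$, the function $\Delta$ is concave in $u$. The square of a triangle of unit base and unit height has integral $\frac13$, wherever its apex lies. Hence

$$\tfrac13(1-\epsilon)^2\le\int_0^1\Delta^2\,du\le1\qquad\text{under (II)}. \tag{3.8}$$

## 4 New particles – KK towers

The photon tower does not depend on $\theta_H$. Its modes satisfy $-(ah_n')'=m_n^2ah_n$ with Neumann conditions and $\int ah_n^2=L$. The lepton couplings are $g^{(n)}_\alpha=-e\int\rho_\alpha h_n$, so that

$$g_R^{(n)}-g_L^{(n)}=-e\int_0^\ell\Delta\,h_n'\,dz . \tag{4.1}$$

The functions $ah_n'$ with $n\ge1$ are the Dirichlet eigenfunctions of $-a\,\partial_z a^{-1}\partial_z$. Therefore $\sqrt a\,h_n'/(m_n\sqrt L)$ is a complete orthonormal set on the interval. Parseval's identity gives

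$$D\equiv\frac1{e^2}\sum_{n\ge1}\frac{\big(g_R^{(n)}-g_L^{(n)}\big)^2}{m_n^2}=(\Delta,\Delta). \tag{4.2}$$

By the Cauchy-Schwarz inequality $(\Delta,\Delta)\ge(\int\Delta\,dz)^2$, from which the warp factor has dropped out. Also $(\Delta,\Delta)=LN\int\Delta^2du$. Using (3.7), (3.8) and (2.3), we obtain

$$\boxed{\,D\ge(1-\epsilon)^2\,\frac{\pi^2}{4m_{\rm KK}^2}\,}\qquad\text{under (I)}, \tag{4.3}$$

$$\boxed{\,(1-\epsilon)^2\,\frac{\sin^2\theta_H}{6m_W^2}\le D\le\frac{\phi_W^2}{m_W^2}\,}\qquad\text{under (II)}. \tag{4.4}$$

No expansion in $\theta_H$ or $m$ has been made. For small $\theta_H$, eq. (4.4) fixes $D$ within a factor of three in terms of $\theta_H$ alone. This is a geometry-independent form of the $\theta_H$ universality described in ref. [2].

The constant in (4.3) is optimal. Concentrate $M$ in a thin layer at $z=0$ and let $\int M\,dz\to\infty$. Then $\epsilon\to0$, and $\Delta\to1-z/\ell$ as the layer shrinks. Equality is approached as $a\to1-z/\ell$. The constant in the lower bound (4.4) is also optimal, as shown in section 5.4.

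For cross sections we need all neutral towers. Define

$$C^{ff'}_{\alpha\beta}=\frac1{e^2}\sum_{Z'}\frac{g^{f}_{Z'\alpha}\,g^{f'}_{Z'\beta}}{m_{Z'}^2}.$$

From here on we neglect $\epsilon$ and relative corrections of order $\theta_H^2$. The sums can then be evaluated at $\theta_H=0$ with $a$ and $M$ fixed. In this limit $\rho_{R,L}\propto\exp(\pm2\int_0^zM)$. We take $e_\alpha$ and $\mu_\alpha$ to have the same definite $SO(4)\times U(1)_X$ quantum numbers, so the $SO(5)/SO(4)$ bosons have no diagonal coupling to them.

The $\gamma$ and $Z$ towers have Neumann conditions at both ends. Since $\int ah_n=0$, one has $\int\rho_\alpha h_n=\int(F_\alpha-\Gamma)h_n'$, where $\Gamma(z)=L^{-1}\int_z^\ell a$. The $Z_R$ modes vanish at $z=0$, and for them $\int\rho_\alpha h_n=\int F_\alpha h_n'$. Parseval's identity now gives, in agreement with eq. (3.20) of ref. [9],

$$C^{ff'}_{\alpha\beta}=\kappa_{\alpha\beta}\,(F^f_\alpha-\Gamma,\,F^{f'}_\beta-\Gamma)+q_\alpha q_\beta\,(F^f_\alpha,F^{f'}_\beta). \tag{4.5}$$

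The coefficients are

$$\kappa_{\alpha\beta}=1+\zeta_{\alpha\beta},\qquad \zeta_{\alpha\beta}=\frac{g^Z_\alpha g^Z_\beta}{e^2},\qquad q=\frac{T^3_R-Y\tan^2\theta_W}{\sin\theta_W\sqrt{1-\tan^2\theta_W}} .$$

For $\sin^2\theta_W=0.2312$ one has $(\zeta_{LL},\zeta_{RR},\zeta_{LR})=(0.4065,\,0.3007,\,-0.3496)$.

Write $G_R=F_R-\Gamma$ and $G_L=\Gamma-F_L$, so that $G_L+G_R=\Delta$. When both leptons are involved, (II) will be understood to include $M_e\ge M_\mu\ge0$, or the same with all signs reversed. For constant bulk masses of one sign, this says that the lighter lepton has the larger $|m_5|$.

Consider the five normalized densities $\rho_L^e,\ \rho_L^\mu,\ a/L,\ \rho_R^\mu,\ \rho_R^e$. The logarithmic derivatives of the successive ratios are

$$2(M_e-M_\mu),\qquad 2M_\mu+a'/a,\qquad 2M_\mu-a'/a,\qquad 2(M_e-M_\mu).$$

All are non-negative. Neighboring densities therefore cross only once, and $F_L^e\le F_L^\mu\le\Gamma\le F_R^\mu\le F_R^e$. This means $G^e_\alpha\ge G_\alpha^\mu\ge0$. For negative masses both inequalities are reversed. The $Z_R$ term in (4.5) is non-negative for $\alpha=\beta$, so in either case

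$$C^{e\mu}_{\alpha\alpha}\ge\kappa_{\alpha\alpha}\,(G^\mu_\alpha,G^\mu_\alpha)\qquad\text{under (II)}. \tag{4.6}$$

## 5 $e^+e^-$ collisions

For $s\ll m_{Z'}^2$ the $Z'$ bosons add the contact term $-e^2C_{\alpha\beta}$ to $\gamma$ and $Z$ exchange. We keep the interference term.

This approximation is controlled in every geometry. Each $Z'$ wave function vanishes somewhere, so $h^2\le N\int ah'^2$. Integrating with weight $a$ gives $m_{Z'}^2\ge1/LN$. Both $s/m_{Z'}^2$ and $sC_{\alpha\beta}$ are thus at most of order $sLN\simeq s\sin^2\theta_H/2m_W^2$. This is about 0.04 or less at the values of $\theta_H$ in Table 2.

Deviations are measured from $\gamma+Z$ exchange with the $Z$ mass and couplings determined at the $Z$ pole. We put $x=\frac12(1-\cos\theta)$, $r=m_Z^2/s$, $\sigma_*=4\pi\alpha_{\rm EM}^2/s$ and

$$S_{\alpha\beta}=1+\frac{\zeta_{\alpha\beta}}{1-r},\qquad T_{\alpha\beta}=\frac1x+\frac{\zeta_{\alpha\beta}}{x+r}. \tag{5.1}$$

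The beam polarizations enter through $w_{R,L}=\frac14(1\pm P_{e^-})(1\mp P_{e^+})$ and $w_0=1-w_L-w_R$. Until section 5.4 the luminosity is shared equally between $(P_{e^-},P_{e^+})=(\pm0.8,\mp0.3)$. Then $w_L=w_R=0.31$ and $w_0=0.38$. We use $\alpha_{\rm EM}=1/128$, $m_Z=91.19$ GeV and $m_W=80.37$ GeV.

### 5.1 Muon pair production

The $LL$ and $RR$ amplitudes give the distribution $(1-x)^2$, and the other two give $x^2$. The former can be projected out [11] from the forward and backward cross sections:

$$\Sigma\equiv\frac{7\sigma_F-\sigma_B}{6}=\frac{\sigma_*}{3}\sum_\alpha w_\alpha\big(S_{\alpha\alpha}-sC^{e\mu}_{\alpha\alpha}\big)^2 . \tag{5.2}$$

For positive $A$ and $B$ one has $AG_L^2+BG_R^2\ge\Delta^2/(A^{-1}+B^{-1})$. With (4.6) and (4.2) this gives, under (II),

$$\frac{\delta\Sigma}{\Sigma}\le-\lambda_\mu\,sD_\mu,\qquad \lambda_\mu=\frac{2}{S_{LL}^2+S_{RR}^2}\left[\frac1{\kappa_{LL}S_{LL}}+\frac1{\kappa_{RR}S_{RR}}\right]^{-1}. \tag{5.3}$$

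### 5.2 Bhabha scattering

With $B_\alpha=T_{\alpha\alpha}-S_{\alpha\alpha}$, the polarized cross section [6] is

$$\frac{1}{\sigma_*}\frac{d\sigma}{dx}=(1-x)^2\sum_\alpha w_\alpha(B_\alpha+2sC^{ee}_{\alpha\alpha})^2+(w_L+w_R)\,x^2(S_{LR}-sC^{ee}_{LR})^2+w_0(T_{LR}+sC^{ee}_{LR})^2 . \tag{5.4}$$

We integrate over $0.1\le x\le0.4$, that is $0.2\le\cos\theta\le0.8$. The SM value is written as $\sigma_{ee}=b\,\sigma_*$. The deviation is

$$\delta\sigma_{ee}=\sigma_*s\,\big(p_LC^{ee}_{LL}+p_RC^{ee}_{RR}+p_XC^{ee}_{LR}\big), \tag{5.5}$$

$$p_\alpha=4w_\alpha\int(1-x)^2B_\alpha\,dx,\qquad p_X=2\int\big[w_0T_{LR}-(w_L+w_R)x^2S_{LR}\big]dx .$$

These are elementary integrals of rational functions. Their values are listed in Table 1.

**Table 1.** Coefficients in (5.2)–(5.7).

| $\sqrt s$ (GeV) | $S_{LL}$ | $S_{RR}$ | $S_{LR}$ | $b$ | $p_L$ | $p_R$ | $p_X$ | $\lambda_\mu$ | $\lambda_e$ |
|---|---|---|---|---|---|---|---|---|---|
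| 250 | 1.469 | 1.347 | 0.597 | 4.686 | 1.007 | 0.968 | 0.818 | 0.477 | 0.114 |
| 500 | 1.420 | 1.311 | 0.638 | 4.944 | 1.132 | 1.060 | 0.724 | 0.492 | 0.126 |
| 1000 | 1.410 | 1.303 | 0.647 | 5.096 | 1.183 | 1.098 | 0.684 | 0.496 | 0.129 |

Since $p_X^2<4p_Lp_R$, the $Z_R$ tower contributes a non-negative amount to (5.5), whatever its charges. Put $(\tilde p_L,\tilde p_R,\tilde p_X)=(\kappa_{LL}p_L,\kappa_{RR}p_R,\kappa_{LR}p_X)$. The $\gamma$ and $Z$ towers contribute the integral, with weight $L/a$, of

$$\tilde p_LG_L^2+\tilde p_RG_R^2-\tilde p_XG_LG_R\ \ge\ \frac{4\tilde p_L\tilde p_R-\tilde p_X^2}{4(\tilde p_L+\tilde p_R+\tilde p_X)}\,\Delta^2\equiv b\,\lambda_e\,\Delta^2 . \tag{5.6}$$

The inequality follows by minimizing at fixed $G_L+G_R=\Delta$. Hence

$$\frac{\delta\sigma_{ee}}{\sigma_{ee}}\ge\lambda_e\,sD_e . \tag{5.7}$$

Neither (I) nor (II) is needed for this step.

### 5.3 The guaranteed signal

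The muon rate must fall and the Bhabha rate must rise. The two effects add in the ratio

$$\mathcal R=\Sigma/\sigma_{ee}, \tag{5.8}$$

from which the overall luminosity cancels. Combining (5.3), (5.7) and (4.4), we find under (II)

$$\boxed{\ \frac{\delta\mathcal R}{\mathcal R}\le-(\lambda_\mu+\lambda_e)\,\frac{s\,\sin^2\theta_H}{6m_W^2}\ } \tag{5.9}$$

The right side is $-0.95$, $-3.99$ and $-16.1$ times $\sin^2\theta_H$ at 250 GeV, 500 GeV and 1 TeV. It contains no parameter of the model other than $\theta_H$.

The forward and backward muon cross sections are $(7+\eta)\Sigma/8$ and $(1+7\eta)\Sigma/8$, where $\eta=(w_L+w_R)S_{LR}^2/\sum_\alpha w_\alpha S_{\alpha\alpha}^2$. For Poisson statistics the relative error $\delta_{\rm stat}$ of $\mathcal R$ is given by

$$\delta_{\rm stat}^2=\frac{43+7\eta}{36\,L_{\rm int}\Sigma}+\frac1{L_{\rm int}\,\sigma_{ee}} . \tag{5.10}$$

At 250 GeV one has $\Sigma=1.96$ pb, $\sigma_{ee}=22.4$ pb and $\eta=0.179$. With 250 fb$^{-1}$ this gives $\delta_{\rm stat}=0.164\%$.

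The two angles used in ref. [2], $\theta_H=0.0917$ and $0.0737$, therefore give at least $4.9\sigma$ and $3.2\sigma$. The 3–5 sigma level quoted there for one model is thus a minimum over all warp factors, representations and bulk masses obeying (II). Other machine parameters are shown in Table 2.

If only (I) holds, eqs. (5.7) and (4.3) still force a Bhabha excess. Its significance is at least $\lambda_e(\pi^2s/4m_{\rm KK}^2)\sqrt{L_{\rm int}\sigma_{ee}}$. This gives the last column of Table 2, which assumes a known luminosity and $s\ll m_{Z'}^2$.

**Table 2.** Guaranteed statistical sensitivity.

| $\sqrt s$, $L_{\rm int}$ | $\delta_{\rm stat}$ | Minimum significance under (II) | $5\sigma$ under (II) | $5\sigma$ under (I) |
|---|---|---|---|---|
| 250 GeV, 250 fb$^{-1}$ | 0.164% | $580\sin^2\theta_H$ | $\theta_H\ge0.093$ | $m_{\rm KK}\le2.8$ TeV |
| 250 GeV, 2 ab$^{-1}$ | 0.058% | $1640\sin^2\theta_H$ | $\theta_H\ge0.056$ | $m_{\rm KK}\le4.8$ TeV |
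| 500 GeV, 4 ab$^{-1}$ | 0.084% | $4700\sin^2\theta_H$ | $\theta_H\ge0.033$ | $m_{\rm KK}\le8.6$ TeV |
| 1 TeV, 8 ab$^{-1}$ | 0.120% | $13400\sin^2\theta_H$ | $\theta_H\ge0.020$ | $m_{\rm KK}\le14.9$ TeV |

For comparison, at $\theta_H=0.02$ the $ZZH$ coupling differs from the SM by only $1-\cos\theta_H=0.02\%$.

### 5.4 Polarization dependence in the RS space

Particular models lie well above the minimum. Consider the RS space with $z_L\gg1$ and $|c|>\frac12$, and drop inverse powers of $z_L$. Then $LN=\pi^2kL/2m_{\rm KK}^2$ and $\Gamma=-\ln u/2kL$. The chirality near the UV brane has $F=0$. The other has $F=1-u^\nu$ with $\nu=|c|+\frac12$; it is right-handed for $c>0$. The integrals in (4.5) are

$$\frac{(F,F')}{LN}=\frac{\nu\nu'(\nu+\nu'+2)}{(\nu+1)(\nu'+1)(\nu+\nu'+1)},\qquad \frac{(F,\Gamma)}{LN}=\frac{\nu(\nu+2)}{2kL(\nu+1)^2},\qquad\frac{(\Gamma,\Gamma)}{LN}=\frac1{2(kL)^2}, \tag{5.11}$$

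where the prime labels the second lepton.

In particular $D/LN=2\nu^2/[(\nu+1)(2\nu+1)]$. This runs from $\frac13$ to 1 as $|c|$ runs from $\frac12$ to $\infty$. The constants in (3.8), and hence in (4.4), cannot be improved.

For small $\phi$, eq. (3.5) becomes an equality. It fixes $c$ through

$$m=\phi\,\frac{m_{\rm KK}}{\pi}\sqrt{4c^2-1}\;z_L^{1/2-|c|}. \tag{5.12}$$

These formulas can be checked against published couplings of the electron to the first KK photon. The values below are in TeV$^{-2}$. In both cases the first mode supplies about 95% of the sum or more.

| Model | Lower bound (4.4) | First mode, published couplings | Whole tower, eq. (5.11) |
|---|---|---|---|
| A, $\theta_H=0.0917$ [3] | 0.216 | 0.359 | 0.380 |
| B, $\theta_H=0.10$ [6] | 0.257 | 0.342 | 0.352 |

In the RS space one chirality dominates, so it pays to evaluate $\mathcal R$ separately for the two beam settings. Let $\mathcal R_\pm$ refer to $(P_{e^-},P_{e^+})=(\pm0.8,\mp0.3)$. At 250 GeV, eqs. (5.2) and (5.5) give

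$$\begin{aligned}\delta\mathcal R_+/\mathcal R_+&=-s\,(1.386\,C^{e\mu}_{RR}+0.090\,C^{e\mu}_{LL}+0.398\,C^{ee}_{RR}+0.025\,C^{ee}_{LL}+0.178\,C^{ee}_{LR}),\\ \delta\mathcal R_-/\mathcal R_-&=-s\,(1.296\,C^{e\mu}_{LL}+0.071\,C^{e\mu}_{RR}+0.397\,C^{ee}_{LL}+0.023\,C^{ee}_{RR}+0.171\,C^{ee}_{LR}).\end{aligned} \tag{5.13}$$

With 125 fb$^{-1}$ in each setting, the errors (5.10) are 0.241% and 0.224%.

Table 3 shows the result for the A-model point of ref. [2] and for $B_3^\pm$, the heaviest benchmarks of ref. [7]. The latter have $m_{Z^{(1)}}=19.6$ TeV, and the superscript is the sign of $c$. For them $kL$ is obtained from (2.3). The chirality near the IR brane has $q^2=0.559$, $0.246$ and $0.140$ in the three cases.

**Table 3.** RS models at 250 GeV with 250 fb$^{-1}$ in total. The dominant chirality is $\alpha$, and the ratio used is $\mathcal R_+$ for $\alpha=R$ and $\mathcal R_-$ for $\alpha=L$.

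| Model | $\theta_H$ | $m_{\rm KK}$ (TeV) | $kL$ | $\nu_e,\ \nu_\mu$ | $\alpha$ | $sC^{e\mu}_{\alpha\alpha}$ | $sC^{ee}_{\alpha\alpha}$ | $\delta\mathcal R/\mathcal R$ | Significance |
|---|---|---|---|---|---|---|---|---|---|
| A | 0.0917 | 8.81 | 10.3 | 2.36, 1.81 | $R$ | 0.0368 | 0.0397 | $-6.7\%$ | $28\sigma$ |
| $B_3^+$ | 0.05 | 25 | 24.5 | 1.55, 1.32 | $R$ | 0.0076 | 0.0081 | $-1.37\%$ | $5.7\sigma$ |
| $B_3^-$ | 0.05 | 25 | 24.5 | 1.55, 1.32 | $L$ | 0.0076 | 0.0080 | $-1.30\%$ | $5.8\sigma$ |

At fixed $z_L$ the signal scales as $m_{\rm KK}^{-2}$. With 2 ab$^{-1}$ at 250 GeV, the statistical $5\sigma$ reach in the B-model becomes $m_{\rm KK}\simeq45$ TeV.

## 6 Summary

When the two chiralities of a light lepton share a bulk multiplet, their separation $\Delta$ is a concave function whose maximum is close to one. This gives the optimal bounds (4.3) and (4.4) on parity violation in the KK photon couplings. Under condition (II) the ratio $\mathcal R$ must then fall by at least the amount (5.9). A measurement in agreement with the SM would bound $\theta_H$ in the whole class of models at once. In the RS space the early 250 GeV data are statistically sensitive to $Z'$ bosons near 20 TeV.

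The bounds (4.3) and (4.4) are exact at the tree level. The cross-section bounds hold at leading order in $\theta_H^2$ and in the contact terms. They do not cover models with brane kinetic terms, or models in which $e_L$ and $e_R$ have independent bulk masses and can both sit at the UV brane, as in ref. [8].

The significances are Born-level statistical estimates, as in ref. [2], with full acceptance for muons. They omit radiative corrections, detector effects and the errors of the $Z$-pole inputs, so they should not be equated with the simulated sensitivities of ref. [7]. Reaching them requires control of $\mathcal R$ at the level of $\delta_{\rm stat}$.
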